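\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Random-matrix theory of the NMR lineshape\\
in metal particles at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The distribution of the Knight shift in the Wigner-Dyson ensembles, known
exactly at zero temperature, is determined for arbitrary temperature $T$, level
broadening, and Zeeman energy. Without time-reversal symmetry ($\beta=2$) its
Laplace transform is an explicit convergent series over Matsubara frequencies.
With time-reversal symmetry ($\beta=1$) it is shown to be a finite determinant
for every rational broadening function, and the thermal lineshape is the
exponentially fast limit of such determinants. For sharp levels of mean spacing
$\Delta$ the low-shift wing of the line is log-normal, with the exact
coefficient $(\beta/2\pi^{2})\ln\cosh(\pi^{2}k_{\rm B}T/\Delta)$.
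\end{abstract}
\maketitle

The nuclear magnetic resonance (NMR) line of a powder of small metal particles
is a histogram of Knight shifts, and hence of the local density of states.
Efetov and Prigodin \cite{Efe93} calculated it by supersymmetry, for broken
time-reversal symmetry ($\beta=2$). Beenakker \cite{Bee94} showed that their
formula follows from Wigner-Dyson statistics alone, and obtained the variance
of the Knight shift at any temperature. The complete distribution has since
been found in the other symmetry classes: for $\beta=4$ by Fyodorov and Savin
\cite{Fyo04}, and for $\beta=1$ and the crossover to $\beta=2$ by Savin,
Sommers, and Fyodorov \cite{Sav05}. All these distributions are for a single
Lorentzian broadening of the levels, which means zero temperature. In
experiments the thermal energy is typically as large as the level width. For
that case Ref.\ \cite{Bee94} left the lineshape as a Fredholm determinant to be
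computed numerically, and we know of no later exact evaluation.

The experimentally relevant class $\beta=1$ presents a further obstacle. It
requires the average of a ratio of {\em square roots\/} of characteristic
polynomials, to which the Pfaffian formulas for integer powers \cite{Bor06} do
not apply. For one Lorentzian, Taniguchi and Prigodin \cite{Tan96} reduced this
average to a fivefold integral, and Ref.\ \cite{Sav05} circumvented it.
Fyodorov and Nock \cite{Fyo15} evaluated special cases with few square roots
(see also Ref.\ \cite{Bel20}). They suspected a general determinantal or
Pfaffian structure, and listed the average for the local density of states as
an outstanding problem.

Here we remove the restriction to zero temperature, and allow for a finite
Zeeman energy as well. For $\beta=2$ the result is the series (\ref{F2}). For
$\beta=1$ we find the determinant (\ref{F1}), which evaluates the average for
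an arbitrary rational broadening function and gives the thermal lineshape with
the error bound (\ref{error}). We then derive the exact low-shift wing
(\ref{wing}) in both classes, for temperatures that may be high or low compared
to the level spacing.

The model is that of Ref.\ \cite{Bee94}: non-interacting electrons at fixed
chemical potential $E_{\rm F}=0$, without spin--orbit scattering. The levels
$E_{n}$ have mean spacing $\Delta$ and width $\gamma$, and are split by the
Zeeman energy $\pm h$. We set $k_{\rm B}=1$. The Knight shift is proportional
to the local spin density divided by $h$, that is to
$\rho=\sum_{n}f(E_{n})|\Psi_{n}({\bf r})|^{2}$. The function $f$ is the
convolution of the Lorentzian $(\gamma/2\pi)/(E^{2}+\gamma^{2}/4)$ with a
difference of two Fermi functions,
\begin{equation}
f_{0}(E)=\frac{n_{\rm F}(E-h)-n_{\rm F}(E+h)}{2h}
=\frac{1}{2h}\,\frac{\sinh(h/T)}{\cosh(E/T)+\cosh(h/T)}.\label{f0}
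\end{equation}
With the convention $\hat{u}(k)=(2\pi)^{-1}\int dE\,e^{-ikE}u(E)$ one has, for
$k>0$,
\begin{gather}
\hat{f}(k)=\frac{T}{2h}\,\frac{\sin hk}{\sinh\pi Tk}\,e^{-\gamma k/2}
=\sum_{j}c_{j}e^{-\omega_{j}k},\label{fk}\\
\omega_{j}=\tfrac{1}{2}\gamma+(2n+1)\pi T+i\sigma h,\qquad
c_{j}=i\sigma T/2h.\label{omega}
\end{gather}
The index $j=(n,\sigma)$ runs over $n=0,1,2,\ldots$ and $\sigma=\pm1$.

The lineshape is the distribution $P(\rho)$, whose mean we denote by
$\rho_{0}$. It is determined by its Laplace transform for $s>0$. After the
average over eigenvectors this transform is \cite{Bee94}
\begin{equation}
F_{\beta}(s)=\langle e^{-s\rho/\rho_{0}}\rangle=
\Bigl\langle\prod_{n}\bigl[1+(2s\Delta/\beta)f(E_{n})\bigr]^{-\beta/2}
\Bigr\rangle,\label{Fdef}
\end{equation}
where the levels have the bulk statistics of the Gaussian ensemble in the limit
of infinite matrix size. We abbreviate $\kappa=\pi/\Delta$. We will repeatedly
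use that, for functions with values in $[0,1]$,
\begin{equation}
\Bigl|\Bigl\langle\prod_{n}\phi(E_{n})\Bigr\rangle-
\Bigl\langle\prod_{n}\psi(E_{n})\Bigr\rangle\Bigr|\leq
\Bigl\langle\sum_{n}|\phi(E_{n})-\psi(E_{n})|\Bigr\rangle=
\frac{1}{\Delta}\int dE\,|\phi-\psi|.\label{Lip}
\end{equation}

We begin with $\beta=2$. Write $R=1+s\Delta f=e^{U}$ and factorize
$R=R_{+}R_{-}$, with
\begin{equation}
R_{\pm}(E)=\exp\int_{0}^{\infty}dk\,\hat{U}(k)e^{\pm ikE}.\label{Rpm}
\end{equation}
The average of $\prod_{n}\phi(E_{n})$ is the Wiener-Hopf determinant with
symbol $\phi$ on an interval of length $2\kappa$ \cite{Bee94,Meh04}. For such
determinants Basor and Chen \cite{Bas03} proved the continuous form of the
Borodin-Okounkov identity \cite{Bor00}. Let $U$ be real, even, bounded, and
integrable, and let the Fourier transform of $1-e^{-U}$ be integrable with
weight $1+|k|$. Then
\begin{equation}
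\bigl\langle e^{-\sum_{n}U(E_{n})}\bigr\rangle=Z\,{\rm Det}\,(1-{\cal Y}^{2}),
\qquad
\ln Z=-2\kappa\hat{U}(0)+\int_{0}^{\infty}dk\,k\,\hat{U}(k)^{2}.\label{BO}
\end{equation}
The operator ${\cal Y}$ acts on $L^{2}(0,\infty)$ with kernel
$Y(2\kappa+k+k')$, where $Y$ is the Fourier transform of $R_{+}/R_{-}-1$. The
conditions are met here, because $1-1/R$ is analytic and of order $E^{-2}$ in a
strip around the real axis.

The kernel can be found explicitly because $R$ is linear in $f$. We have
$R_{+}/R_{-}=(1+s\Delta f)R_{-}^{-2}$, and
$R_{-}^{-2}=1+\int_{0}^{\infty}dk\,w(k)e^{-ikE}$ with $w$ integrable. For $k>0$
Eq.\ (\ref{fk}) therefore gives
\begin{equation}
Y(k)=s\Delta\Bigl[\hat{f}(k)+\int_{0}^{\infty}dk'\,w(k')\hat{f}(k+k')\Bigr]
=s\Delta\sum_{j}\frac{c_{j}e^{-\omega_{j}k}}{R_{+}(i\omega_{j})^{2}}.
\end{equation}
Thus ${\cal Y}$ is a sum of rank-one operators, convergent in trace norm, and
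${\rm Det}\,(1\pm{\cal Y})={\rm Det}\,[\delta_{ij}\pm
2\omega_{i}X_{i}/(\omega_{i}+\omega_{j})]$ with
\begin{equation}
X_{j}=\tfrac{1}{2}s\Delta c_{j}B(\omega_{j}),\qquad
B(\omega)=\frac{e^{-2\pi\omega/\Delta}}{\omega R_{+}(i\omega)^{2}}.\label{X}
\end{equation}
The principal minors are Cauchy determinants. Expanding in them, we arrive at
\begin{equation}
F_{2}(s)=Z\,D_{+}D_{-},\qquad
D_{\pm}=\sum_{\cal S}\,\prod_{j\in{\cal S}}(\pm X_{j})
\prod_{\{i,j\}\subset{\cal S}}
\Bigl(\frac{\omega_{i}-\omega_{j}}{\omega_{i}+\omega_{j}}\Bigr)^{2}.\label{F2}
\end{equation}
The sum is over all finite sets ${\cal S}$ of indices, the empty set
contributing 1, and the last product is over pairs of distinct indices. Since
$\sum_{j}|\omega_{i}+\omega_{j}|^{-2}$ is bounded in $i$, Hadamard's inequality
bounds the sum of the absolute values of the terms by
$\prod_{j}(1+C|\omega_{j}X_{j}|)$. This is finite, because
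$\omega_{j}X_{j}={\cal O}(e^{-4\pi^{2}nT/\Delta})$. The series (\ref{F2}) hence
converges absolutely for all $T,h,s>0$ and $\gamma\geq0$.

The case of negligible Zeeman energy follows on letting $h\rightarrow0$, by
Eq.\ (\ref{Lip}). The terms with $n=0$, for example, then become
$D_{\pm}=1\mp\frac{1}{2}s\Delta TB'(\omega)-[s\Delta TB(\omega)/4\omega]^{2}
+\cdots$, at $\omega=\gamma/2+\pi T$. As a check we apply the same calculation
to $T=h=0$, when Eq.\ (\ref{fk}) has the single term $\omega=\gamma/2$,
$c=1/2\pi$. With $\Gamma^{2}=\gamma^{2}+2s\Delta\gamma/\pi$ and
$\alpha=\pi\gamma/\Delta$ one finds
$X=e^{-\alpha}(\Gamma-\gamma)/(\Gamma+\gamma)$ and
$Z=e^{\alpha-\alpha\Gamma/\gamma}(\Gamma+\gamma)^{2}/4\Gamma\gamma$. The
product $Z(1-X^{2})$ is the result of Refs.\ \cite{Efe93,Bee94}.

In the opposite limit $\gamma=0$ no integrals remain. In terms of
$\varepsilon=E/\pi T$ we have
\begin{equation}
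R=\frac{\cosh\pi\varepsilon+\cosh\pi\nu}{\cosh\pi\varepsilon+\cosh\pi\mu},
\qquad\mu=\frac{h}{\pi T},\qquad
\cosh\pi\nu=\cosh\pi\mu+\frac{s\Delta}{2h}\sinh\pi\mu,\label{Rsharp}
\end{equation}
and $\hat{U}(k)=(\cos\mu u-\cos\nu u)/(k\sinh u)$ with $u=\pi Tk$. The
reflection formula of the gamma function factorizes $R$, and the integral in
$\ln Z$ is done by inserting $\sinh^{-2}u=4\sum_{m}me^{-2mu}$. This gives
\begin{equation}
R_{+}(i\omega)=\prod_{\pm}
\frac{\Gamma(\frac{1}{2}+\frac{\omega}{2\pi T}\pm\frac{i\mu}{2})}
{\Gamma(\frac{1}{2}+\frac{\omega}{2\pi T}\pm\frac{i\nu}{2})},\qquad
Z=e^{-t(\nu^{2}-\mu^{2})}\,
\frac{{\cal G}(\nu+\mu)^{2}\,{\cal G}(\nu-\mu)^{2}}
{{\cal G}(2\nu)\,{\cal G}(2\mu)},\qquad t\equiv\frac{\pi^{2}T}{\Delta},
\label{Barnes}
\end{equation}
where ${\cal G}(y)=G(1+iy/2)G(1-iy/2)$ and $G$ is the Barnes function. The
Wiener-Hopf kernel is now a multiple of $\sin\nu u/\sinh u$. The same kernel
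describes level spacings in critical ensembles. In that context Nishigaki
\cite{Nis99} related its determinant to Painlev\'{e} VI, and Basor and Chen
\cite{Bas03} found its factorization into gamma functions and the resulting
series for $Y$.

A different method is needed for $\beta=1$. Let first $f=r/q\geq0$ be any
rational function, with $q$ a real monic polynomial of (even) degree $d$
without real zeros, and $\deg r\leq d-2$. We set $\phi=(1+2s\Delta f)^{-1/2}$
and introduce the hyperelliptic integrals
\begin{equation}
g_{0}(E)=\phi(E),\qquad
g_{j}(E)=j\,\phi(E)\int_{0}^{E}dx\,x^{j-1}\phi(x),\quad
j=1,\ldots,2d-1.\label{gj}
\end{equation}
Removing from a function its Fourier components with $|k|>\kappa$ produces the
entire function
\begin{equation}
({\cal P}g)(z)=\lim_{\delta\downarrow0}\int_{-\infty}^{\infty}dE\,
e^{-\delta E^{2}}g(E)\,\frac{\sin\kappa(E-z)}{\pi(E-z)}.\label{Pdef}
\end{equation}
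Finally, let $\lambda_{1},\ldots,\lambda_{2d}$ be the linear functionals that
take the value and the first derivative at each zero of $q$. (At an $m$-fold
zero they take the derivatives of order $0$ to $2m-1$.) We will show that
\begin{equation}
F_{1}(s)^{2}=\frac{{\rm Det}\,[\lambda_{i}({\cal P}g_{j})]}
{{\rm Det}\,[\lambda_{i}(E^{j})]},\qquad j=0,1,\ldots,2d-1.\label{F1}
\end{equation}
The denominator is a confluent Vandermonde determinant. If $r$ and $q$ are
even, then $F_{1}$ itself is the same ratio of $d\times d$ determinants,
restricted to even $j$ and to the zeros in the upper half-plane. That a weight
with rational logarithmic derivative leads to a problem of finite rank at
$\beta=1$ is an idea of Widom \cite{Wid99}, who applied it to correlation
kernels.

The derivation has three steps. The first is to place the levels on a circle of
circumference $\ell=N\Delta$, with $N$ even, distributed according to the
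circular orthogonal ensemble. We replace each linear factor $E-z$ of $q$ and
$r$ by $(\ell/\pi)\sin[\pi(E-z)/\ell]$, and call the results $q_{N}$ and
$r_{N}$. Non-real zeros come in conjugate pairs and real zeros have even
multiplicity, so $q_{N}>0$ and $r_{N}\geq0$ on the real axis. Both have period
$\ell$. Put $p_{N}=q_{N}+2s\Delta r_{N}$ and $\phi_{N}=(q_{N}/p_{N})^{1/2}$.
Then $\phi_{N}\rightarrow\phi$ locally uniformly, and
$0\leq1-\phi_{N}\leq C/(1+E^{2})$ for $|E|\leq\ell/2$. By Eq.\ (\ref{Lip})
distant levels are negligible, uniformly in $N$. The circular and Gaussian
ensembles have the same local limit \cite{Meh04}, so
$\Phi_{N}\equiv\langle\prod_{n}\phi_{N}(E_{n})\rangle\rightarrow F_{1}$.

We call $e^{2\pi imE/\ell}$ the harmonic $m$. For even $n$, let $V_{n}$ be the
$n$-dimensional space spanned by the harmonics with
$m=\pm\frac{1}{2},\pm\frac{3}{2},\ldots$ and $|m|<n/2$. Let ${\cal P}_{N}$ be
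the orthogonal projection onto $V_{N}$, which keeps the wave numbers
$|k|<\kappa$. De Bruijn's formula \cite{Meh04} makes $\Phi_{N}$ proportional to
the Pfaffian, on $V_{N}$, of the kernel
$\phi_{N}(E)\,{\rm sgn}(E-E')\,\phi_{N}(E')$, with $0<E,E'<\ell$. On
antiperiodic functions $\partial=d/dE$ is invertible, and its inverse has the
kernel $\frac{1}{2}{\rm sgn}(E-E')$. Since $\partial$ maps $V_{N}$ onto itself,
normalization by the case $\phi_{N}=1$ yields
\begin{equation}
\Phi_{N}^{2}={\rm Det}_{V_{N}}({\cal P}_{N}{\cal A}),\qquad
{\cal A}=\phi_{N}\,\partial^{-1}\phi_{N}\,\partial.\label{deBruijn}
\end{equation}

The second step reduces this $N\times N$ determinant to one of order $2d$. The
point is that ${\cal A}^{-1}$ is free of square roots. For any smooth
antiperiodic $b$,
\begin{equation}
{\cal A}^{-1}q_{N}^{2}b=\partial^{-1}\bigl[p_{N}q_{N}b'+
\tfrac{1}{2}(p_{N}'q_{N}+3p_{N}q_{N}')b\bigr].\label{Ainv}
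\end{equation}
The functions $p_{N}$ and $q_{N}$ contain the harmonics from $-d/2$ to $d/2$.
Their extreme coefficients coincide, because $\deg r<d$. If $b$ is the harmonic
$m>0$, then $q_{N}^{2}b$ and ${\cal A}^{-1}q_{N}^{2}b$ both contain only the
harmonics from $m-d$ to $m+d$. Those below $d$ belong to $V_{2d}$. The highest
one has the same non-zero coefficient in the two functions: the bracket in Eq.\
(\ref{Ainv}) supplies a factor $m+\frac{1}{2}(\frac{d}{2}+\frac{3d}{2})=m+d$,
which $\partial^{-1}$ removes. The mirror statements hold for $m<0$.

It follows that $V_{N}=V_{2d}\oplus q_{N}^{2}V_{N-2d}$. It also follows that
the map $\Lambda$ of $V_{N}$, defined as the identity on the first summand and
as ${\cal A}^{-1}$ on the second, is triangular with unit diagonal. We may
therefore replace ${\cal P}_{N}{\cal A}$ by ${\cal P}_{N}{\cal A}\Lambda$ in
Eq.\ (\ref{deBruijn}). The latter map is the identity on $q_{N}^{2}V_{N-2d}$,
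so only its action on the quotient by that subspace contributes. The
functionals $\lambda_{i}$ vanish on the subspace. Hence, for any basis $e_{j}$
of $V_{2d}$,
\begin{equation}
\Phi_{N}^{2}\;{\rm Det}\,[\lambda_{i}(e_{j})]=
{\rm Det}\,[\lambda_{i}({\cal P}_{N}{\cal A}e_{j})].\label{finiteN}
\end{equation}

The third step is the limit $N\rightarrow\infty$. The space $V_{2d}$ consists
of the solutions of a differential equation of order $2d$ with constant
coefficients. It thus has a basis $e_{j}(E)=\ell^{j}{\cal E}_{j}(E/\ell)$,
$j=0,\ldots,2d-1$, where ${\cal E}_{j}(u)=u^{j}+{\cal O}(u^{2d})$ is
independent of $N$. Clearly $e_{j}\rightarrow E^{j}$ on compact sets of the
complex plane. Antiperiodicity fixes the integration constant in
\begin{equation}
{\cal A}e_{j}=\phi_{N}\Bigl(a_{j}+\int_{0}^{E}dx\,\phi_{N}e_{j}'\Bigr),\qquad
a_{j}=-\tfrac{1}{2}\ell^{j}\int_{0}^{1}du\,\phi_{N}(\ell u)\,{\cal E}_{j}'(u).
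\end{equation}
By dominated convergence $a_{0}\rightarrow1$, while $a_{j}={\cal O}(\ell^{j})$.
We eliminate the large constants by passing to $\tilde{e}_{0}=e_{0}$ and
$\tilde{e}_{j}=e_{j}-(a_{j}/a_{0})e_{0}$ for $j\geq1$. This leaves the
right-hand side of Eq.\ (\ref{finiteN}) unchanged. For $m\geq1$ and
$|E|\leq\ell/2$ we have
\begin{equation}
|a_{j}\partial^{m}e_{0}|\leq C_{m}\,\ell^{j-m}|E/\ell|^{\max(2d-m,0)}.
\end{equation}
Because $j<2d$, this tends to zero at fixed $E$ and is at most a constant times
$(1+|E|)^{j-m}$. The last bound also holds for $\partial^{m}e_{j}$, and with
$j=0$ for $\partial^{m}\phi_{N}$. The functions $G_{j}={\cal A}\tilde{e}_{j}$
therefore converge locally to $g_{j}$, together with all their derivatives, and
\begin{equation}
|\partial^{m}G_{j}(E)|\leq C_{m}(1+|E|)^{j-m},\qquad
|E|\leq\ell/2,\quad m\geq0,\label{symbol}
\end{equation}
uniformly in $N$.

Next we integrate by parts $m=2d+1$ times in the Fourier coefficients of
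$G_{j}$. There are no boundary terms, and we obtain
\begin{equation}
({\cal P}_{N}G_{j})(E)=G_{j}(E)-\frac{1}{\ell}\sum_{|k|>\kappa}(ik)^{-m}
\int_{-\ell/2}^{\ell/2}dx\,e^{ik(E-x)}\partial^{m}G_{j}(x).\label{parts}
\end{equation}
In view of Eq.\ (\ref{symbol}), dominated convergence applies for real $E$. The
limit is the same expression with $g_{j}$ in place of $G_{j}$ and
$\int dk/2\pi$ in place of $\ell^{-1}\sum_{k}$. The functions
$e^{-\delta E^{2}}g_{j}$ obey Eq.\ (\ref{symbol}) uniformly for $\delta<1$, so
Eq.\ (\ref{Pdef}) has this same limit. In both cases the approximants are
entire, of exponential type at most $\kappa$, and bounded on the real axis by
$C(1+|E|)^{2d}$. By the theorems of Phragm\'{e}n-Lindel\"{o}f and Vitali they
converge on compact sets of the complex plane. Thus
$\lambda_{i}({\cal P}_{N}G_{j})\rightarrow\lambda_{i}({\cal P}g_{j})$, which
proves Eq.\ (\ref{F1}).

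If $r$ and $q$ are even, the real antisymmetric operators $\partial$ and
${\cal P}_{N}\phi_{N}\partial^{-1}\phi_{N}$ on $V_{N}$ both interchange even
and odd functions. Their product then has equal determinants on the two parity
sectors. Each equals $+\Phi_{N}$, by continuity from $s=0$. Since $\Lambda$
preserves parity and $e_{j}$ has parity $(-1)^{j}$, the last two steps can be
carried out within the even sector. This gives the $d\times d$ form of Eq.\
(\ref{F1}).

For $f$ a positive combination of Lorentzians, Eq.\ (\ref{F1}) is the joint
Laplace transform of the local density of states at any number of energies. For
a single Lorentzian it reduces the fivefold integral of Ref.\ \cite{Tan96} to a
Wronskian,
\begin{equation}
F_{1}(s)=\frac{1}{i\gamma}\bigl[({\cal P}g_{0})({\cal P}g_{2})'-
({\cal P}g_{0})'({\cal P}g_{2})\bigr]_{z=i\gamma/2}.\label{Wronskian}
\end{equation}
We can test this in the limit $\gamma\rightarrow0$ at fixed $s\gamma$, with the
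unit of energy chosen such that $\phi=|E|/(1+E^{2})^{1/2}$. At $z=0$ one finds
${\cal P}g_{0}=M(\kappa)$,
$({\cal P}g_{0})''=-\int_{0}^{\kappa}dk\,k^{2}M'(k)$,
${\cal P}g_{2}=-K_{0}(\kappa)$, and
$({\cal P}g_{2})''=\kappa^{2}K_{2}(\kappa)$. Here $K_{n}$ is a Macdonald
function, and $M=I_{0}-{\bf L}_{0}$ is the difference of the modified Bessel
and Struve functions. With $(kM')'=kM-2/\pi$, Eq.\ (\ref{Wronskian}) becomes
$(2/\pi)[\kappa K_{0}(\kappa)+\int_{\kappa}^{\infty}dk\,K_{0}(k)]$. This is the
value that Fyodorov and Nock \cite{Fyo15} obtained for this special case.

To reach finite temperature, we replace $\cosh y$ (with $y=E/T$) in Eq.\
(\ref{f0}) by its Taylor polynomial $Q_{n}(y)$ of degree $2n\geq2$. Convolution
with the Lorentzian merely moves the poles away from the real axis by
$\gamma/2$. The result $f^{(n)}\geq f$ is an even rational function with
$d=2n$. We denote the corresponding ratio of $2n\times2n$ determinants by
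$F_{1}^{(n)}$. For $m>n$ the coefficient of $y^{2m}/(2m)!$ in $Q_{n}\cosh y$ is
$\sum_{j\leq n}\binom{2m}{2j}\geq\sum_{j\leq n}\binom{2n+1}{2j}=4^{n}$, so that
$Q_{n}\cosh y\geq4^{n}(\cosh y-Q_{n})$. Moreover
$Q_{n}\geq y^{2n}/(2n)!\geq[2y/(2n+1)]^{2n}$. Together these give
\begin{equation}
0\leq\frac{1}{Q_{n}(y)}-\frac{1}{\cosh y}\leq
4^{-n}\min\Bigl\{1,\Bigl(\frac{2n+1}{y}\Bigr)^{2n}\Bigr\}.
\end{equation}
The integral of the right-hand side is at most $4(2n+1)4^{-n}$, and adding
$\cosh(h/T)$ to both denominators only decreases the difference. Equation
(\ref{Lip}) then shows that
\begin{equation}
0\leq F_{1}(s)-F_{1}^{(n)}(s)\leq s\,\delta_{n},\qquad
\delta_{n}=\frac{4n+2}{4^{n}}\,\frac{\sinh(h/T)}{h/T},\label{error}
\end{equation}
for all values of $T/\Delta$ and $\gamma/\Delta$. The lineshapes themselves
converge at the same rate. Since $\rho$ is linear in $f$, the replacement of
$f$ by $f^{(n)}$ changes $\rho/\rho_{0}$ by at most $\delta_{n}$ in mean
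absolute value.

Our last topic is the wing $\rho\ll\rho_{0}$ for $\gamma=0$. It is governed by
$s\rightarrow\infty$, where neither Eq.\ (\ref{F2}) nor Eq.\ (\ref{error}) is
convenient. We use instead the bounds
\begin{equation}
e^{-\nu t}(\cosh t)^{-\nu^{2}}\leq F_{2}(s)\leq(\cosh t)^{-\nu_{0}^{2}},
\qquad\pi\nu_{0}=\ln[1+s\Delta f(0)],\label{bounds}
\end{equation}
valid for all $s$, $T$, and $h$, with $\nu$ and $t$ as in Eqs.\ (\ref{Rsharp})
and (\ref{Barnes}). To prove them we take $\varepsilon$ as the energy variable,
so that $\kappa$ is replaced by $t$.

For the upper bound, note that ${\cal Y}$ in Eq.\ (\ref{BO}) is real and
symmetric. Its norm is at most 1, because $|R_{+}/R_{-}|=1$. Hence
$\langle e^{-\sum U}\rangle\leq Z$, which is Szeg\H{o}'s inequality. By
Gaussian smoothing and Eq.\ (\ref{Lip}) it extends to every even, continuous
$U\geq0$ of compact support. Equation (\ref{Rsharp}) implies
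$R\geq\max\{1,R(0)e^{-\pi|\varepsilon|}\}$. With $W(\tau)=\nu_{0}/\cosh\tau$
and $x_{+}=\max(x,0)$, we thus have
\begin{equation}
\ln R\geq\pi(\nu_{0}-|\varepsilon|)_{+}=
2\int_{0}^{\infty}d\tau\,(W^{2}-\varepsilon^{2})_{+}^{1/2}\geq
2\int_{0}^{t}d\tau\,(W^{2}-\varepsilon^{2})_{+}^{1/2}\equiv U_{0}(\varepsilon).
\end{equation}
The Fourier transform is $\hat{U}_{0}(k)=\int_{0}^{t}d\tau\,WJ_{1}(Wk)/k$, so
$2t\hat{U}_{0}(0)=t\int_{0}^{t}d\tau\,W^{2}$. The Bessel integral
$\int_{0}^{\infty}dk\,J_{1}(Wk)J_{1}(\tilde{W}k)/k=W/2\tilde{W}$ (for
$W\leq\tilde{W}$) and the monotonicity of $W(\tau)$ give
$\int_{0}^{\infty}dk\,k\hat{U}_{0}^{2}=\int_{0}^{t}d\tau\,\tau W^{2}$.
Szeg\H{o}'s inequality for $U_{0}$ now yields
$\ln F_{2}\leq-\int_{0}^{t}d\tau\,(t-\tau)W^{2}=-\nu_{0}^{2}\ln\cosh t$.

For the lower bound we compare $1/R$ with a symbol whose determinant is known.
Consider the equation
\begin{equation}
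dz/d\tau=i\varepsilon z+W(\tau)z^{\ast},\label{Krein}
\end{equation}
with $W$ real, continuous, integrable, and vanishing at infinity. For the
solution with $z(0)=1$ define
$\psi(\varepsilon)=\lim_{\tau\rightarrow\infty}|z(\tau)|^{-2}$. According to
Krein's theory \cite{Den06}, $1-\psi$ is the Fourier transform of a continuous
integrable function, and the Wiener-Hopf determinant of $\psi$ on an interval
of length $2t$ equals
\begin{equation}
\exp\Bigl[-tW(0)-\int_{0}^{t}d\tau\,(t-\tau)W(\tau)^{2}\Bigr].\label{Kreindet}
\end{equation}
We choose $W=\nu/\cosh\tau$, so that this is the left-hand side of Eq.\
(\ref{bounds}). It remains to show that $\psi\leq1/R$.

Define the amplitudes
$\zeta_{\pm}=\lim_{\tau\rightarrow\pm\infty}e^{-i\varepsilon\tau}z(\tau)$. For
a general initial value $z_{0}$ one has $\zeta_{+}=uz_{0}+vz_{0}^{\ast}$, with
$|u|^{2}-|v|^{2}=1$ because the flow preserves area. Since $W$ is even,
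$iz^{\ast}(-\tau)$ solves Eq.\ (\ref{Krein}) whenever $z(\tau)$ does. This
gives $\zeta_{-}=u^{\ast}z_{0}-v^{\ast}z_{0}^{\ast}$, and elimination of
$z_{0}$ leads to
\begin{equation}
\zeta_{+}=(u^{2}+v^{2})\,\zeta_{-}+2\,{\rm Re}(uv^{\ast})\,\zeta_{-}^{\ast}.
\end{equation}
The scattering problem on the whole line was solved by Satsuma and Yajima
\cite{Sat74}. Their result, continued to imaginary amplitude of the potential,
is that the coefficient of $\zeta_{-}^{\ast}$ equals
$\sinh\pi\nu/\cosh\pi\varepsilon$. Consequently
\begin{equation}
1/\psi=|u+v|^{2}\geq1+\frac{\sinh\pi\nu}{\cosh\pi\varepsilon}\geq R,
\end{equation}
where the last step uses $\cosh\pi\nu-\cosh\pi\mu\leq\sinh\pi\nu$. In
particular $1-\psi$ is non-negative, and it is integrable because its Fourier
transform is continuous. So Eq.\ (\ref{Kreindet}) equals
$\langle\prod_{n}\psi(\varepsilon_{n})\rangle\leq F_{2}$, and Eq.\
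(\ref{bounds}) is proved.

The bounds carry over to $\beta=1$ by the theorem of Dyson and Gunson
\cite{Dys62}: alternate levels in the superposition of two independent circular
orthogonal ensembles of size $N$ form the circular unitary ensemble of size
$N$. The sums of $U=\ln(1+2s\Delta f)$ over the two alternating subsets differ
by at most half the total variation of $U$, which is at most $U(0)$. In the
limit $N\rightarrow\infty$ this gives
\begin{equation}
|2\ln F_{1}(s)-\ln F_{2}(2s)|\leq\tfrac{1}{2}\ln[1+2s\Delta f(0)].
\end{equation}
Both $\pi\nu$ and $\pi\nu_{0}$ equal $\ln s+{\cal O}(1)$ for large $s$. Hence
$\ln F_{\beta}=-(\beta/2\pi^{2})(\ln\cosh t)\ln^{2}s+{\cal O}(\ln s)$ for
$\beta=1,2$. To return to the distribution we use
$F_{\beta}(s)-e^{-sx}\leq{\rm Prob}(\rho<x\rho_{0})\leq eF_{\beta}(1/x)$, with
$s=x^{-1}|\ln x|^{3}$. The result, for $x\rightarrow0$ at fixed $T$ and $h$, is
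\begin{equation}
\ln{\rm Prob}(\rho<x\rho_{0})=-\frac{\beta}{2\pi^{2}}
\Bigl[\ln\cosh\frac{\pi^{2}T}{\Delta}\Bigr]\ln^{2}x+
{\cal O}\bigl(|\ln x|\ln|\ln x|\bigr).\label{wing}
\end{equation}

The coefficient of $-\ln^{2}x$ is independent of the Zeeman energy. It crosses
over from $\beta\pi^{2}T^{2}/4\Delta^{2}$ at low temperatures to
$\beta T/2\Delta$ at high temperatures. Log-normal tails of the local density
of states are familiar from wires and diffusive metals \cite{Alt89,Mir96},
where they are caused by localized or nearly localized states. Here the
wavefunctions are ergodic, and the tail results from level statistics combined
with the exponential decay of the thermal window.

Some questions remain open. We have not inverted the Laplace transforms in
closed form, and for $\beta=1$ the thermal lineshape is a controlled limit of
finite determinants rather than a single one. Equation (\ref{wing}) is
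established for $\gamma=0$ only. Spin--orbit scattering, the crossover between
symmetry classes, and even--odd effects in isolated particles have not been
considered.

To conclude, the random-matrix lineshape has been extended from zero to
arbitrary temperature and Zeeman energy, both with and without time-reversal
symmetry. The average over square roots of characteristic polynomials that
governs the first case is a finite determinant for every rational broadening
function. For sharp levels the low-shift wing is log-normal, and breaking
time-reversal symmetry doubles its coefficient at every temperature.

\end{document}
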